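\documentclass[preprintnumbers,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\mz}{m_{Z'}}
\begin{document}

\title{An optimal model for neutrino non-standard interactions with arbitrary flavor structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a renormalizable, anomaly-free model in which a light $Z'$ generates neutral current
Non-Standard Interactions (NSI) with any prescribed Hermitian flavor structure, while the charged leptons
conserve flavor at tree level. We prove that for given heavy neutrino mass, active--sterile mixing and Yukawa
coupling, no model built from singlet fermions and singlet scalars gives a larger neutrino coupling, up to
relative corrections of the order of the mixing squared. This leads to a sharp upper bound on purely
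off-diagonal NSI that is independent of the gauge coupling and of the $Z'$ mass. With fermions at 0.5~GeV and a
cancellation at the few per cent level, the model gives $|\epsilon_{e\mu}|=0.15$ or $|\epsilon_{e\tau}|=0.27$
in the Earth with all other elements zero. These are the sizes suggested by NOvA and T2K. The first case predicts
${\rm Br}(\mu\to eZ')\simeq1.3\times10^{-7}$.
\end{abstract}
\maketitle

\section{Introduction}

Long baseline experiments now measure the matter effect well enough to test for new neutral currents of neutrinos.
These are described by
\be
{\cal L}=-2\sqrt2\,G_F\,\epsilon^f_{\alpha\beta}\,(\bar\nu_\alpha\gamma^\mu P_L\nu_\beta)(\bar f\gamma_\mu f),
\label{eff}
\ee
where $\epsilon^f$ is a Hermitian matrix \cite{status}. In the Earth's crust, propagation depends on
$\epsilon^\oplus\simeq\epsilon^e+\epsilon^p+\epsilon^n$. Data analyses treat the elements of this matrix as free and
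often switch on a single off-diagonal one. For example, the tension between NOvA and T2K is eased by a complex
$\epsilon^\oplus_{e\mu}$ or $\epsilon^\oplus_{e\tau}$ \cite{DGP,CP20}, with best fit moduli 0.15 and 0.27 for normal
ordering \cite{CP20}. The tension is only at about $2\sigma$, but it persisted in the 2024 data \cite{CP24}.

It is much less clear which matrices a gauge theory can produce. With heavy mediators, charged lepton data severely
restrict the off-diagonal elements \cite{Babu,Cherchiglia}. A light $Z'$ readily gives large diagonal elements
\cite{F15,HLRV}, and later work has enlarged the freedom on the quark side of Eq.~(\ref{eff}) \cite{quarks}.
Off-diagonal elements can arise from mixing with a singlet fermion that is charged under a new $U'(1)$, a portal used
earlier in Ref.~\cite{Pospelov}. Farzan and Heeck \cite{FH} generated this mixing with a second Higgs doublet. In their
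model the induced elements obey $|\epsilon_{\alpha\beta}|^2\le\epsilon_{\alpha\alpha}\epsilon_{\beta\beta}$, and the
charged Higgs contribution to $\mu\to e\gamma$ typically makes $\epsilon_{e\mu}$ tiny.

The work closest to ours is by Farzan \cite{F19}. It proposes to escape that inequality with two fermions of opposite
charge and a singlet scalar, and we use both ideas. That construction leaves three problems. It produces one
off-diagonal element, for one pair of flavors. Its diagonal elements are fixed by the gauge charges, and we will see that
anomaly cancellation prevents them from all vanishing. Finally, the massless eigenvector of its mass matrix has no
component along the charged fermions, so a further Yukawa coupling is needed to obtain any off-diagonal NSI
(see Sec.~\ref{univ}).

The aim of this paper is to obtain the whole matrix $\epsilon^f$ and to find how large it can be. To our knowledge,
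neither has been done for this class of models. In Sec.~\ref{model} we build the model, prove that it is optimal among
singlet models and compare it with the experimental limits. In Sec.~\ref{summary} we collect the results and the possible tests.

\section{The model}\label{model}

We absorb the gauge coupling into the $U'(1)$ charges and write the $Z'$ interactions as
\be
Z'_\mu\left[g_f\,\bar f\gamma^\mu f+(g_\nu)_{\alpha\beta}\,\bar\nu_\alpha\gamma^\mu P_L\nu_\beta\right].
\ee
For forward scattering,
\be
\epsilon^f_{\alpha\beta}=\frac{v^2}{2}\,\frac{g_f\,(g_\nu)_{\alpha\beta}}{\mz^2},\qquad
v=(\sqrt2G_F)^{-1/2}=246~{\rm GeV}.
\label{eps}
\ee
The Higgs doublet $H$ is neutral under $U'(1)$. The leptons of flavor $\alpha$ have charge $q_\alpha$, and
$q={\rm diag}(q_e,q_\mu,q_\tau)$. The part of the neutrino coupling that the charged leptons do not share is
\be
\Delta=g_\nu-q .
\ee
Sec.~\ref{nu} is devoted to $\Delta$ and Sec.~\ref{matter} to $g_f$. We neglect the light neutrino masses until the end of
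Sec.~\ref{matter}. For matrices, $\|A\|$ is the largest singular value, and $A\le B$ means that $B-A$ is positive semidefinite.

\subsection{An electroweak invariant model for an arbitrary Hermitian $g_\nu$}\label{nu}

We first give the model for universal lepton charges and then for non-universal ones. After that we derive the general upper
bound on $\Delta$ and discuss the experimental limits.

\subsubsection{Version with universal lepton charges}\label{univ}

Let $q_\alpha=q_0$ for all flavors. We add a singlet scalar $\phi$ and Dirac singlets $N_a$ and $\psi_a$, $a=1,2,3$, with the
charges of Table~\ref{fields}. Each $s_a$ is $+1$ or $-1$. The new fermions are vector-like, so they add no anomaly. We impose lepton
number, and a $Z_2$ that forbids their bare masses.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & $N_{aR}$ & $\psi_{aL}$ & $N_{aL}$ & $\psi_{aR}$ & $\phi$\\ \hline
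$U'(1)$ & $q_0$ & $q_0+s_ag_\psi$ & $q_0$ & $q_0+s_ag_\psi$ & $g_\psi$\\
lepton number & 1 & 1 & 1 & 1 & 0\\
$Z_2$ & $+$ & $+$ & $-$ & $-$ & $+$\\ \hline
\end{tabular}
\caption{Charges of the new fields.\label{fields}}
\end{table}

Let $\phi_a=\phi$ if $s_a=1$ and $\phi_a=\phi^*$ if $s_a=-1$. We take the Yukawa couplings to be
\be
-{\cal L}=\lambda_{a\alpha}\,\bar N_{aR}H^TcL_\alpha+Y\phi_a^*\,\bar N_{aR}\psi_{aL}
+Y'\phi_a\,\bar\psi_{aR}N_{aL}+{\rm H.c.},
\label{yuk}
\ee
with $Y'\le Y$. For $\langle\phi\rangle=v_\phi/\sqrt2$ we have $\mz=g_\psi v_\phi$. The $Z_2$ odd fields form three massive
spectators that do not mix with the neutrinos. The remaining mass terms are
\be
-{\cal L}=M\,\bar N_R\,(t\,\nu_L+\psi_L)+{\rm H.c.},\qquad M=\frac{Yv_\phi}{\sqrt2},\qquad t=\frac{\lambda v}{\sqrt2M}.
\ee
They give three Dirac fermions, whose squared masses are the eigenvalues of $M^2(1+tt^\dagger)$, and three massless
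neutrinos $\hat\nu$. The massless components of the fields are
\be
\nu_L=C\hat\nu,\qquad \psi_L=\Theta\hat\nu,\qquad C=(1+t^\dagger t)^{-1/2},\qquad \Theta=-tC .
\ee
The non-unitarity of the PMNS matrix is measured by
\be
\eta=1-C^2=\Theta^\dagger\Theta,\qquad \theta_\alpha^2\equiv\eta_{\alpha\alpha}.
\ee
Here $\theta_\alpha^2$ is the total squared mixing of $\nu_\alpha$ with the heavy states. Inserting the massless components in the
$Z'$ current gives, to all orders in the mixing,
\be
\Delta=g_\psi\,G,\qquad G=\Theta^\dagger s\,\Theta,\qquad s={\rm diag}(s_1,s_2,s_3).
\label{G}
\ee
Any $\Theta$ with $\|\Theta\|<1$ can be obtained, by choosing $t=-\Theta(1-\Theta^\dagger\Theta)^{-1/2}$.

We now invert Eq.~(\ref{G}). Let $\hat\eta\ge0$, with $\|\hat\eta\|<1$, be the non-unitarity that we are willing to tolerate.
Let $G$ be any Hermitian matrix with $\pm G\le\hat\eta$. Such a $G$ vanishes on the kernel of $\hat\eta$, so
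$G=\hat\eta^{1/2}X\hat\eta^{1/2}$ with $X$ Hermitian and $\|X\|\le1$. Write $X=V^\dagger{\rm diag}(x_a)V$ with $V$ unitary, and choose
\be
s_a={\rm sgn}\,x_a,\qquad \Theta={\rm diag}(|x_a|^{1/2})\,V\hat\eta^{1/2},
\label{solution}
\ee
with either sign if $x_a=0$. Then $\Theta^\dagger s\Theta=G$ and $\eta=\hat\eta^{1/2}|X|\hat\eta^{1/2}\le\hat\eta$.
With $y=Y/\sqrt2$ we have $g_\psi=y\mz/M$. The model therefore realizes every Hermitian $\Delta$ that satisfies
\be
\pm\Delta\le\frac{y\,\mz}{M}\,\hat\eta ,
\label{reach}
\ee
with mixing $\eta\le\hat\eta$ and with all mixed fermions at or above the mass $M$.

Two remarks are useful here.
\begin{itemize}
\item All nine real parameters of $g_\nu$ are free. In particular, the three off-diagonal elements can be present together, with
arbitrary phases, and the diagonal of $\Delta$ can cancel $q$.

\item It matters that $\psi_L$ has no bare mass. The mass matrix in Eq.~(14) of Ref.~\cite{F19} is
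\be
\begin{pmatrix}0&0&\tilde m&0\\0&0&M_2&0\\ \tilde m&M_2&0&m_2\\0&0&m_2&M_N\end{pmatrix},
\ee
and only the fourth field has the new charge. For a null vector $u$, the first row gives $u_3=0$ and the last row then gives
$M_Nu_4=0$. The massless neutrino is thus proportional to $(M_2,-\tilde m,0,0)$, and $\Delta=0$ at tree level. The lepton number conserving
variant of that model behaves in the same way, unless one adds a Yukawa coupling between its fields $\tilde N_L$ and $\psi_L$.
In the comparisons below we assume that this has been done.
\end{itemize}

\subsubsection{Version with non-universal lepton charges}\label{nonuniv}

If $q_\alpha\ne q_0$, gauge invariance forbids $\lambda_{a\alpha}$. For each such flavor we add a $Z_2$ even Dirac singlet
$F_\alpha$ with charge $q_\alpha$ and lepton number 1, and a singlet scalar $\sigma_\alpha$ with charge $q_\alpha-q_0$:
\be
-{\cal L}=\lambda'_\alpha\bar F_{\alpha R}H^TcL_\alpha+\Lambda\,\bar F_{\alpha R}F_{\alpha L}
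+\kappa_{a\alpha}\,\sigma_\alpha^*\,\bar N_{aR}F_{\alpha L}+{\rm H.c.}
\ee
The massless states now have $F_L=-t_F\nu_L$ and $\psi_L=-t\nu_L$, where $t_F$ is diagonal and
\be
(t_F)_\alpha=\frac{\lambda'_\alpha v}{\sqrt2\Lambda},\qquad
t_{a\alpha}=-\frac{\kappa_{a\alpha}\langle\sigma_\alpha\rangle}{M}\,(t_F)_\alpha .
\ee
The matrix $t$ is again arbitrary. With $C=(1+t^\dagger t+t_F^\dagger t_F)^{-1/2}$ and $\Theta=-tC$,
\be
g_\nu=C\left[q+t_F^\dagger q\,t_F+t^\dagger(q_0+g_\psi s)\,t\right]C=q+g_\psi\Theta^\dagger s\Theta+O(\|q\|\,\eta).
\ee
We take $q_0$ to be one of the $q_\alpha$, and $\|q\|\ll g_\psi$. For $\kappa\sim1$ there is then a window
\be
M\ll\langle\sigma_\alpha\rangle\ll v_\phi\,g_\psi/\|q\|,\qquad \Lambda\gg\langle\sigma_\alpha\rangle,
\ee
in which $F_\alpha$ adds little to $\eta$ and $\sigma_\alpha$ adds little to $\mz$. The two relative corrections are of order
$M^2/\langle\sigma\rangle^2$ and $\|q\|^2\langle\sigma\rangle^2/\mz^2$. In the middle of the window both are $O(\|q\|/g_\psi)$, so
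Eq.~(\ref{reach}) holds to this accuracy. For the parameters used later, $\langle\sigma\rangle\simeq10$~GeV and
$\Lambda\simeq200$~GeV keep the corrections at the per cent level.

\subsubsection{The largest coupling in any singlet model}\label{nogo}

Could a larger $\Delta$ come from more fermions, from Majorana masses, or from several scalars with very different charges?
Consider any renormalizable model that adds to the standard model a $U'(1)$ and any number of singlet fermions and singlet scalars,
with arbitrary charges. We assume only that exactly three neutral fermions are massless and that $\|\eta\|<1$. We work at tree level.

Collect the left-handed neutral fermions in a column, with symmetric mass matrix ${\cal M}$ and Hermitian charge matrix $Q$. In terms of
canonically normalized real singlet scalars $\Phi_k$, we have ${\cal M}={\cal M}_0+\sum_kh_k\Phi_k$, where ${\cal M}_0$ includes the terms
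proportional to $v$. Under a gauge transformation, $\delta\Phi=T\Phi$, and $\mz=|T\langle\Phi\rangle|$. Invariance of the mass terms gives the
standard relation \cite{CLT}
\be
Q^T{\cal M}+{\cal M}Q=i\,\mz\,{\cal Y},\qquad {\cal Y}=\sum_kh_k\,\frac{(T\langle\Phi\rangle)_k}{\mz}.
\label{ward}
\ee
Thus ${\cal Y}$ is the Yukawa matrix of the canonically normalized would-be Goldstone boson. We define $y=\|{\cal Y}\|$, which in
Sec.~\ref{univ} equals $Y/\sqrt2$. We define $M$ as the smallest mass of a heavy state that mixes with the active flavors.

Let the three columns of $E$ be the active flavor directions. Then $E^\dagger Q=qE^\dagger$. Moreover ${\cal Y}E=0$, because $SU(2)$ forbids
a renormalizable Yukawa coupling of a singlet scalar to $\nu_\alpha$. Let the columns of $K$ be an orthonormal basis of the kernel of
${\cal M}$. By the polar decomposition we can choose it so that $C=E^\dagger K$ is Hermitian and positive. As before,
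$\eta=1-C^2$ and $g_\nu=K^\dagger QK$.

The projector on the heavy states is $P=1-KK^\dagger$. For any flavor vectors $a$ and $b$,
\be
a^\dagger(qC-Cg_\nu)\,b=(PEa)^\dagger\,QKb,\qquad |PEa|^2=a^\dagger\eta\,a .
\label{step1}
\ee
The vector $PEa$ lies in the span of the heavy states that mix with the active flavors. Let $\Pi$ project on this span. Since these
states have masses of at least $M$, and since ${\cal M}K=0$, Eq.~(\ref{ward}) gives
\be
M\,|\Pi QKb|\le|{\cal M}QKb|=\mz\,|{\cal Y}(1-EE^\dagger)Kb|\le y\,\mz\sqrt{b^\dagger\eta\,b}.
\label{step2}
\ee
Applying the Cauchy--Schwarz inequality to Eq.~(\ref{step1}), we obtain
\be
\left|a^\dagger(Cg_\nu-qC)\,b\right|\le\frac{y\,\mz}{M}\sqrt{(a^\dagger\eta\,a)(b^\dagger\eta\,b)} .
\label{master}
\ee
The number of fields and the charges of the singlets have dropped out.

For universal charges, $Cg_\nu-qC=C\Delta$, and Eq.~(\ref{master}) shows that $\Delta$ vanishes on the kernel of $\eta$. On the
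orthogonal complement, $\eta C^{-1}$ is positive definite, so we can consider the eigenvalue problem $\Delta b=\omega\,\eta C^{-1}b$.
It implies $C\Delta b=\omega\eta b$, and Eq.~(\ref{master}) with $a=b$ gives $|\omega|\le y\mz/M$. This holds for every eigenvalue, and hence
\be
\pm\Delta\le\frac{y\,\mz}{M}\;\frac{\eta}{\sqrt{1-\eta}} .
\label{bound}
\ee

Now compare Eqs.~(\ref{reach}) and (\ref{bound}). Whatever $g_\nu$ a singlet model with universal lepton charges produces, the model of
Sec.~\ref{univ} reproduces it at the same $\mz$, with no more mixing and with no lighter mixed fermion. Its Yukawa coupling is larger by at most
the factor $(1-\|\eta\|)^{-1/2}$, which is below 1.004 for the mixings allowed in Sec.~\ref{limits}. If $\eta=\theta^2\mathbf 1$ and $G$ has
eigenvalues $\pm\theta^2$, the heavy masses of our model all equal $Yv_\phi/\sqrt{2(1-\theta^2)}$, and Eq.~(\ref{bound}) is saturated exactly.

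For non-universal charges we write
\be
\Delta=C^{-1}(Cg_\nu-qC)+(C^{-1}qC-q).
\ee
The elements of the first term are bounded by Eq.~(\ref{master}), with $a$ a column of $C^{-1}$. In the second term put $C=1-h$ and
$C^{-1}=1+h'$, so that it becomes $h'q-qh-h'qh$. Both $h$ and $h'$ are positive and are at most $\frac12\eta\,[1+O(\|\eta\|)]$. Therefore
\be
|\Delta_{\alpha\beta}|\le\left(\frac{y\,\mz}{M}+\|q\|\right)\theta_\alpha\theta_\beta\,\left[1+O(\|\eta\|)\right]
\label{entries}
\ee
for all $\alpha$ and $\beta$. For $\|q\|\ll y\mz/M$, the model of Sec.~\ref{nonuniv} attains this bound.

We add three remarks.
\begin{itemize}
\item Three mixed Dirac fermions are the minimum for a generic $\Delta$. With universal charges, Eq.~(\ref{bound}) gives
${\rm rank}\,\Delta\le{\rm rank}\,\eta={\rm rank}\,PE$. Also $(PE)^T{\cal M}\,PE=E^T{\cal M}E=0$. The range of $PE$ is thus a null subspace of a
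nondegenerate symmetric form on the heavy states, and has at most half their dimension. Rank three requires six heavy Weyl fermions.

\item The three off-diagonal elements can be large together. Take universal charges, $\Delta_{\alpha\alpha}=0$ and
$|\Delta_{\alpha\beta}|=k\,(y\mz/M)\,\theta_\alpha\theta_\beta$. Let $\varphi$ be the phase of $\Delta_{e\mu}\Delta_{\mu\tau}\Delta_{\tau e}$
modulo $\pi$, with $|\varphi|\le\pi/2$. After rescaling and rephasing, $\Delta$ becomes a circulant matrix $W$ with eigenvalues
$\pm2k\cos[(\varphi+2\pi j)/3]$, $j=0,1,2$, with a common sign. At leading order in $\eta$ we need a matrix $B\ge\pm W$ with diagonal elements at most 1.
Any $B\ge\pm W$ has $\Tr B\ge\Tr|W|=4k\cos(\varphi/3)$, and $B=|W|$ attains this with equal diagonal elements. The largest $k$ is therefore
$3/[4\cos(\varphi/3)]$, which lies between $3/4$ and $\sqrt3/2$.

\item The proof uses ${\cal Y}E=0$. The bound does not apply to models with a second, $U'(1)$ charged Higgs doublet, such as that of Ref.~\cite{FH}.
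\end{itemize}

\subsubsection{Bounds on the model parameters}\label{limits}

As in Refs.~\cite{FH,F19}, we put the mixed fermions above the kaon mass and let them decay invisibly, through $Z'\nu$ and $Z'\to\nu\bar\nu$.
Searches for their visible decay products then do not apply. We take $M=0.5$~GeV.

For heavy neutrinos above the weak scale, the global fit of Ref.~\cite{Blennow} gives, in our normalization and at 95\% C.L.,
\be
\theta_e^2<2.8\times10^{-3},\qquad\theta_\mu^2<2.8\times10^{-4},\qquad\theta_\tau^2<1.8\times10^{-3}.
\label{thetas}
\ee
Our fermions are light enough to be emitted in $Z$ and $\tau$ decays. The deficit in the leptonic $\tau$ width is then
$\theta_\tau^2[1-f(M^2/m_\tau^2)]\simeq0.44\,\theta_\tau^2$, where $f(x)=1-8x+8x^3-x^4-12x^2\ln x$. We therefore allow
$\theta_\tau^2\le4\times10^{-3}$. This is a rescaling and not a new fit, so we will also quote the results for the unscaled limit.

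The Yukawa coupling is limited by its running. Neglecting the other couplings,
$16\pi^2\,dY/d\ln\mu=Y(4Y^2+3Y'^2)$, and similarly for $Y\leftrightarrow Y'$. We take $v_\phi=0.6$~GeV, which means $Y=1.18$, and $Y'=0.35$.
The one-loop Landau pole then lies above $10^5$~GeV.

We turn to charged lepton flavor violation. The decay $\mu\to e\gamma$ is GIM suppressed:
${\rm Br}=(3\alpha/32\pi)|\eta_{e\mu}|^2M^4/m_W^4<10^{-18}$, even for $|\eta_{e\mu}|=\theta_e\theta_\mu$.
The important effect is the one-loop vertex $\bar l_\alpha l_\beta Z'$. It was estimated in Ref.~\cite{F19}, and the analogous loop for a $Z'$
coupled to right-handed neutrinos was computed in Ref.~\cite{CX}. In our model it takes a simple form at leading order in $\Theta$ and $\|q\|/g_\psi$.

To this order the $Z'$ couples only to $\psi_L$ in the loop, and the propagator that connects $\nu_\alpha$ to $\psi_a$ is
\be
i\,\Theta_{a\alpha}\,k\!\!\!/\;D(k^2),\qquad D(k^2)=\frac1{k^2}-\frac1{k^2-M^2}.
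\ee
The loop contains two such factors and is dominated by $k\sim M$. We may therefore use the Fermi interaction, whose Fierz transformed form is
$-(2/v^2)(\bar l_\alpha\gamma_\mu P_Ll_\beta)(\bar\nu_\beta\gamma^\mu P_L\nu_\alpha)$. In a constant $Z'$ background the neutrino current has
the expectation value $\Delta_{\alpha\beta}\,\Pi^{\mu\nu}Z'_\nu$, with
\be
\Pi^{\mu\nu}=i\!\int\!\frac{d^4k}{(2\pi)^4}\,{\rm tr}\left[\gamma^\mu P_Lk\!\!\!/\,\gamma^\nu P_Lk\!\!\!/\,\right]D^2
=-i\,g^{\mu\nu}\!\int\!\frac{d^4k}{(2\pi)^4}\,\frac{M^4}{k^2(k^2-M^2)^2}=-\frac{M^2}{16\pi^2}\,g^{\mu\nu}.
\ee
For $\alpha\ne\beta$ the induced coupling is thus
\be
{\cal L}=\zeta\,(g_\nu)_{\alpha\beta}\;\bar l_\alpha\gamma^\mu P_Ll_\beta\,Z'_\mu,\qquad
\zeta=\frac{M^2}{8\pi^2v^2}=5.2\times10^{-8}\left(\frac{M}{0.5~{\rm GeV}}\right)^2 .
\label{zeta}
\ee
The relative corrections are of order $M^2/m_W^2$ and $p^2/M^2$, up to logarithms, where $p$ is the $Z'$ momentum.
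A left-handed coupling $c$ gives the width $|c|^2m_\beta^3(1-r)^2(1+2r)/(32\pi\mz^2)$, with $r=\mz^2/m_\beta^2$. Hence
\be
\frac{\Gamma(l_\beta\to l_\alpha Z')}{\Gamma(l_\beta\to e\nu\bar\nu)}
=\frac{3M^4\,|(g_\nu)_{\alpha\beta}|^2}{16\pi^2\,m_\beta^2\,\mz^2}\,(1-r)^2(1+2r).
\label{decay}
\ee
The same vertex induces $\mu\to e$ conversion. In terms of the overlap integrals $V^{(p,n)}$ and the capture rate of Ref.~\cite{KKO},
\be
R\simeq\frac{32\,G_F^2m_\mu^5}{\Gamma_{\rm capt}}\;\zeta^2\left(\frac{\mz^2}{\mz^2+m_\mu^2}\right)^2
\left|\epsilon^p_{e\mu}V^{(p)}+\epsilon^n_{e\mu}V^{(n)}\right|^2 .
\label{conv}
\ee

\subsection{Couplings of matter fields to $Z'$}\label{matter}

We give all quarks the charge $g_B/3$, so that the neutron coupling is $g_B$. Singlets do not contribute to the $SU(2)^2\,U'(1)$ anomaly,
whose cancellation requires
\be
q_e+q_\mu+q_\tau=-3g_B .
\label{anom}
\ee
Three right-handed neutrinos with charges $q_\alpha$ cancel the remaining anomalies. Kinetic mixing with hypercharge shifts the electron and
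proton couplings by opposite amounts, and changes neither $\epsilon^n$ nor $\epsilon^\oplus$.

Equation~(\ref{anom}) turns the bound of Sec.~\ref{nogo} into a bound on the NSI itself. Put $x=g_B/\mz$. From Eqs.~(\ref{eps}) and (\ref{anom}),
\be
\Tr\,\epsilon^n=\frac{v^2}{2}\left(x\,\frac{\Tr\Delta}{\mz}-3x^2\right),\qquad\mbox{so that}\qquad
|x|\le\frac{|\Tr\Delta|}{3\mz}+\frac1v\sqrt{\frac23\,|\Tr\,\epsilon^n|}\;.
\label{trace}
\ee
Suppose that $\|q\|\ll y\mz/M$, and use Eq.~(\ref{entries}) for both $\Tr\Delta$ and $\Delta_{\alpha\beta}$. For $\alpha\ne\beta$, and at leading
order in $\eta$, we find
\be
|\epsilon^n_{\alpha\beta}|\le\frac{yv}{M}\,\theta_\alpha\theta_\beta
\left[\frac{yv}{6M}\left(\theta_e^2+\theta_\mu^2+\theta_\tau^2\right)+\sqrt{\frac{|\Tr\,\epsilon^n|}{6}}\;\right].
\label{ceiling}
\ee
If $\epsilon^n$ is nonzero and purely off-diagonal, then $q_\alpha=-\Delta_{\alpha\alpha}$, and Eq.~(\ref{entries}) shows that the condition on $\|q\|$
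holds automatically. In every anomaly-free singlet model with generation independent quark charges, purely off-diagonal NSI therefore obey
\be
|\epsilon^n_{\alpha\beta}|\le\frac{y^2\,\theta_\alpha\theta_\beta\,(\theta_e^2+\theta_\mu^2+\theta_\tau^2)}{6\sqrt2\,G_FM^2}
\left[1+O(\|\eta\|)\right].
\label{pure}
\ee
Neither the gauge coupling nor $\mz$ appears. The bound is sharp. For the $e\mu$ element, take the model of Sec.~\ref{nonuniv} with $s=1$,
with $(\theta_e,\theta_\mu,0)$ and $(0,0,\theta_\tau)$ as the nonzero rows of $\Theta$, and with $q_\alpha=-g_\psi\theta_\alpha^2$. The diagonal
of $g_\nu$ vanishes, Eq.~(\ref{anom}) gives $g_B=g_\psi\sum_\alpha\theta_\alpha^2/3$, and Eq.~(\ref{eps}) gives equality in Eq.~(\ref{pure}).
The other two elements follow by permuting flavors.

In Ref.~\cite{F19}, $\Tr\Delta=0$ and only the second term of Eq.~(\ref{ceiling}) is available. With the anomaly-free charges of Eq.~(\ref{anom}), that model
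cannot give an off-diagonal element without a diagonal one. It is the first term that allows large and purely off-diagonal NSI.

For explicit examples we gauge $B-3L_\tau$, so that $q=(0,0,-3g_B)$ and the electron is neutral. We cancel the $\nu_\tau$ charge by choosing
$g_B=g_\psi G_{\tau\tau}/3$, and we set $G_{ee}=G_{\mu\mu}=0$. All diagonal NSI then vanish, $\epsilon^p=\epsilon^n$, and
\be
\epsilon^\oplus_{\alpha\beta}=\frac{v^2}{3v_\phi^2}\,G_{\tau\tau}\,G_{\alpha\beta},\qquad\alpha\ne\beta .
\label{earth}
\ee
\begin{itemize}
\item Case A, only $\epsilon_{e\mu}$. Take $s=(1,-1,1)$. The rows of $\Theta$ are $(\theta_e,\pm\theta_\mu e^{i\delta},0)/\sqrt2$ and
$(0,0,\theta_\tau)$. Then $G_{e\mu}=\theta_e\theta_\mu e^{i\delta}$ and $G_{\tau\tau}=\theta_\tau^2$. No field $F$ is needed, because we may shift
the charges of $N_3$ and $\psi_3$ by $q_\tau$.

\item Case B, only $\epsilon_{e\tau}$. Two mixed fermions suffice, with $s=(1,-1)$. The rows of $\Theta$ are
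$(\theta_e/\sqrt2,\,0,\,\theta_\tau e^{i\delta}\cos\chi)$ and $(\theta_e/\sqrt2,\,0,\,-\theta_\tau e^{i\delta}\sin\chi)$. For $\sin2\chi=1/3$ we get
$G_{e\tau}=\sqrt{2/3}\,\theta_e\theta_\tau e^{i\delta}$ and $G_{\tau\tau}=(2\sqrt2/3)\,\theta_\tau^2$.
\end{itemize}
In both cases the phase $\delta$ is free. Table~\ref{points} lists parameters that give the best fit moduli of Ref.~\cite{CP20}. With the unscaled limit
$\theta_\tau^2=1.8\times10^{-3}$, the two results become 0.07 and 0.14.

\begin{table}[htb]
\begin{tabular}{|l|c|c|}\hline
 & Case A ($e\mu$) & Case B ($e\tau$)\\ \hline
$(\theta_e^2,\theta_\mu^2,\theta_\tau^2)/10^{-3}$ & $(1.8,\,0.25,\,4.0)$ & $(1.8,\,0,\,2.8)$\\
$g_B$ & $4.4\times10^{-5}$ & $2.9\times10^{-5}$\\
$|(g_\nu)_{\alpha\beta}|$ & $2.2\times10^{-5}$ & $6.1\times10^{-5}$\\
$|\epsilon^\oplus_{\alpha\beta}|$ & $0.15$ & $0.27$\\
size of each of the two terms that cancel in $\epsilon^\oplus_{\tau\tau}$ & $0.9$ & $0.4$\\
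${\rm Br}(l_\beta\to eZ')$ & $1.3\times10^{-7}$ & $6\times10^{-10}$\\
${\rm Br}(\pi^0\to\gamma Z')$ & $4\times10^{-8}$ & $2\times10^{-8}$\\ \hline
\end{tabular}
\caption{Two examples with $M=0.5$~GeV, $v_\phi=0.6$~GeV and $\mz=20$~MeV. The value of $\epsilon^\oplus$ does not depend on $\mz$.\label{points}}
\end{table}

Oscillation data limit $|\epsilon^\oplus_{\tau\tau}-\epsilon^\oplus_{\mu\mu}|$ to a few times $10^{-2}$ \cite{global}. The cancellation of the $\nu_\tau$
charge must therefore hold to a few per cent, and no symmetry enforces it. Without it, as in Ref.~\cite{F19} with the same charges, masses and
$\theta_e\theta_\mu$, Eq.~(\ref{ceiling}) gives $|\epsilon^\oplus_{e\mu}|\le0.16\,|\epsilon^\oplus_{\tau\tau}|^{1/2}$. This is about 0.03, five times smaller than in case A.

The other laboratory limits are met as follows.
\begin{itemize}
\item The couplings $g_\nu$ are far below the meson decay limit of about $10^{-3}$ \cite{BF}, and $\mz$ is above the cosmological limit of about
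10~MeV \cite{HOZ}. The rate ${\rm Br}(\pi^0\to\gamma Z')=2(g_B/e)^2(1-\mz^2/m_\pi^2)^3$ is below the sensitivity of the NA62 search \cite{NA62}.

\item For a beam of definite flavor, the coherent scattering cross section rises by the fraction $(2A|\epsilon^n_{\alpha\beta}|/N)^2$ at zero momentum
transfer. In CsI this is 7\% in case A, and 22\% for $\nu_e$ in case B. At the momentum transfers of COHERENT, 30~MeV and above, the $Z'$ propagator
reduces these numbers by a factor of ten or more.

\item In case A, ${\rm Br}(\mu\to eZ')$ is two orders of magnitude below the limit of about $10^{-5}$ \cite{TWIST}. Equation~(\ref{conv}) gives
$R\simeq10^{-17}$ in gold, compared with the limit $7\times10^{-13}$ \cite{SINDRUM2}.

\item A kinetic mixing $g_e$ gives ${\rm Br}(Z'\to e^+e^-)\simeq g_e^2/|(g_\nu)_{e\mu}|^2$ in case A. The limit ${\rm Br}(\mu\to3e)<10^{-12}$
\cite{SINDRUM} is then respected for $|g_e|\lesssim6\times10^{-8}$. The kinetic mixing is a free parameter, but loops change $g_e$ by about
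$3\times10^{-7}$ per $e$-fold of scale, so case A needs a second cancellation here.
\end{itemize}
We have not performed a global fit, and we take the NOvA and T2K values only as targets.

It remains to complete the model. The right-handed neutrinos get Majorana masses from singlets with charges $3g_B$ and $6g_B$, and generate the light
masses by the ordinary seesaw. We give them lepton number zero, so that this symmetry is broken only by their very small Yukawa couplings to $HL$.
As noted in Ref.~\cite{FH}, scalars with unrelated charges leave an unwanted Goldstone boson. To remove it, let $g_\psi=3g_Bn$ with $n$ an integer
($n=250$ in case A). Add singlets whose charges, in units of $3g_B$, form a chain from 1 to $n$ in which each number is the sum of two earlier ones.
At most $2\log_2n$ steps are needed. The corresponding cubic couplings leave only the gauged phase massless, as in clockwork models \cite{clockwork}.
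We choose the expectation values of these fields small enough not to affect $\mz$. Finally, a small $Z_2$ breaking mass term $\bar N_RN_L$ lets the
spectators decay. It does not change the massless eigenvectors, because the $Y'$ term still forces their $N_L$ components to vanish.
We have not studied the cosmology of these additional fields.

\section{Summary and outlook}\label{summary}

We have presented a renormalizable and anomaly-free model in which the neutrino coupling to a light $Z'$ is an arbitrary Hermitian matrix. Three Dirac
singlets mix with the neutrinos, which is the smallest possible number, and Eq.~(\ref{solution}) gives their couplings in terms of the desired NSI.
The model is optimal. By Eqs.~(\ref{bound}) and (\ref{entries}), adding more singlet fermions or scalars, with any charges, cannot increase the coupling
at fixed mass, mixing and Yukawa coupling, apart from small corrections of the order of the mixing squared or of $\|q\|/g_\psi$.

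Together with anomaly cancellation, this gives the sharp limit (\ref{pure}) on purely off-diagonal NSI. The limit falls as $1/M^2$ and as the fourth power
of the mixing. Within singlet models with $y\lesssim1$, a purely off-diagonal $|\epsilon^n_{e\mu}|\gtrsim0.05$ would therefore require a neutral fermion below
about 1~GeV, with mixing close to the present bounds. Our examples reach the values suggested by NOvA and T2K, at the price of the cancellations described in Sec.~\ref{matter}.

Several measurements can test these examples. Both need $\theta_e^2$ and $\theta_\tau^2$ at the level of a few times $10^{-3}$, which better tests of lepton
universality can probe. Both predict an invisible neutral fermion near 0.5~GeV in $\tau$ and $D_s$ decays, and $\pi^0\to\gamma Z'$ with a branching ratio of a
few times $10^{-8}$. For $\epsilon_{e\mu}$, Eq.~(\ref{decay}) predicts a monochromatic positron in muon decay with a branching ratio near $10^{-7}$, a target
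for Mu3e \cite{Mu3e}, while $\mu\to e\gamma$ remains unobservable.

\begin{thebibliography}{99}
\bibitem{status} P.~S.~B.~Dev {\it et al.}, SciPost Phys.\ Proc.\ {\bf 2} (2019) 001 [arXiv:1907.00991].
\bibitem{DGP} P.~B.~Denton, J.~Gehrlein and R.~Pestes, arXiv:2008.01110.
\bibitem{CP20} S.~S.~Chatterjee and A.~Palazzo, arXiv:2008.04161.
\bibitem{CP24} S.~S.~Chatterjee and A.~Palazzo, arXiv:2409.10599.
\bibitem{Babu} K.~S.~Babu, P.~S.~B.~Dev, S.~Jana and A.~Thapa, arXiv:1907.09498.
\bibitem{Cherchiglia} A.~Cherchiglia, arXiv:2606.13983.
\bibitem{F15} Y.~Farzan, Phys.\ Lett.\ B {\bf 748} (2015) 311 [arXiv:1505.06906].
\bibitem{HLRV} J.~Heeck, M.~Lindner, W.~Rodejohann and S.~Vogl, arXiv:1812.04067.
\bibitem{quarks} N.~Bernal and Y.~Farzan, arXiv:2211.15686; S.~Abbaslu and Y.~Farzan, arXiv:2407.13834.
\bibitem{Pospelov} M.~Pospelov, Phys.\ Rev.\ D {\bf 84} (2011) 085008 [arXiv:1103.3261].
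\bibitem{FH} Y.~Farzan and J.~Heeck, Phys.\ Rev.\ D {\bf 94} (2016) 053010 [arXiv:1607.07616].
\bibitem{F19} Y.~Farzan, {\it A model for lepton flavor violating non-standard neutrino interactions}, arXiv:1912.09408.
\bibitem{CLT} J.~M.~Cornwall, D.~N.~Levin and G.~Tiktopoulos, Phys.\ Rev.\ D {\bf 10} (1974) 1145.
\bibitem{Blennow} M.~Blennow {\it et al.}, JHEP {\bf 08} (2023) 030 [arXiv:2306.01040]; D.~Naredo, arXiv:2405.13760.
The matrix called $\eta$ there is half of ours at leading order.
\bibitem{CX} G.~Chauhan and X.-J.~Xu, arXiv:2012.09980.
\bibitem{KKO} R.~Kitano, M.~Koike and Y.~Okada, Phys.\ Rev.\ D {\bf 66} (2002) 096002 [hep-ph/0203110].
For gold, $V^{(p)}=0.097$, $V^{(n)}=0.146$ and $\Gamma_{\rm capt}=1.3\times10^7~{\rm s}^{-1}$.
\bibitem{global} P.~Coloma, M.~C.~Gonzalez-Garcia, M.~Maltoni, J.~P.~Pinheiro and S.~Urrea, arXiv:2305.07698.
\bibitem{BF} P.~Bakhti and Y.~Farzan, arXiv:1702.04187.
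\bibitem{HOZ} G.-y.~Huang, T.~Ohlsson and S.~Zhou, arXiv:1712.04792.
\bibitem{NA62} E.~Cortina Gil {\it et al.} (NA62), JHEP {\bf 05} (2019) 182 [arXiv:1903.08767].
\bibitem{TWIST} R.~Bayes {\it et al.} (TWIST), Phys.\ Rev.\ D {\bf 91} (2015) 052020.
\bibitem{SINDRUM2} W.~Bertl {\it et al.} (SINDRUM II), Eur.\ Phys.\ J.\ C {\bf 47} (2006) 337.
\bibitem{SINDRUM} U.~Bellgardt {\it et al.} (SINDRUM), Nucl.\ Phys.\ B {\bf 299} (1988) 1.
\bibitem{clockwork} K.~Choi and S.~H.~Im, arXiv:1511.00132; D.~E.~Kaplan and R.~Rattazzi, arXiv:1511.01827.
\bibitem{Mu3e} A.-K.~Perrevoort (Mu3e), arXiv:1812.00741.
\end{thebibliography}

\end{document}
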